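# The query complexity of Max-Cut in dense graphs is Θ(ε⁻⁴)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that estimating the maximum cut of an $n$-vertex graph to within $\varepsilon n^2$ requires $\Omega(\min\{n^2,\varepsilon^{-4}\})$ adjacency queries, even for adaptive algorithms. This matches the known upper bound. The best previous adaptive lower bound was $\Omega(\varepsilon^{-3})$. Using mixed colourings, we obtain the same tight bound for a class of partition problems that includes Max-$k$-Cut, distance to $k$-colourability, minimum bisection and densest subgraph. The main new tool is a sixth-moment inequality for adaptively chosen noisy parities.

## 1. Introduction

An algorithm accesses a simple graph $G$ on $[n]$ by asking whether pairs of vertices are edges. It may be randomised and *adaptive*: each query may depend on earlier answers. For a graph parameter $f$, let $q_f(n,\varepsilon)$ be the least worst-case number of queries needed to output $f(G)\pm\varepsilon$ with probability at least $2/3$ on every $n$-vertex graph. Let $\operatorname{mc}(G)$ be the size of a maximum cut divided by $n^2$.

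### Previous results

Estimating $\operatorname{mc}$ is one of the original problems of graph property testing.

- Goldreich, Goldwasser and Ron [GGR] gave an algorithm with $\tilde O(\varepsilon^{-7})$ queries.
- The sampling theorems of [AFKK, RV, MS] lead to $O(\varepsilon^{-6})$ queries; see [He] for this history.
- He [He], Bender and Krauthgamer [BK], and Bei and Wu [BW] recently showed that $O(\varepsilon^{-2})$ random vertices suffice. This gives $O(\varepsilon^{-4})$ queries.
- He, and Bei and Wu, proved an $\Omega(\varepsilon^{-4})$ lower bound for **non-adaptive** algorithms.
- For general algorithms, the best lower bound is He's $\Omega(\varepsilon^{-3})$.

The non-adaptive bound does not transfer automatically, because adaptivity gives polynomial savings for some problems in this model [GR, GW].

### New results

We close the gap between $\varepsilon^{-3}$ and $\varepsilon^{-4}$.

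**Theorem 1.** For all $n\ge 2^{10}$ and $0<\varepsilon\le 2^{-5}$,
$$q_{\operatorname{mc}}(n,\varepsilon)\ge 2^{-32}\min\{n^2,\varepsilon^{-4}\}.$$
Hence $q_{\operatorname{mc}}(n,\varepsilon)=\Theta(\min\{n^2,\varepsilon^{-4}\})$ in this range.

We use the same hard distributions as [He, BW]. For $\delta\in[-1,1]$, define $\mathbb P_\delta$ by choosing $\sigma\in\{\pm1\}^n$ uniformly and then making each pair $uv$ an edge independently with probability $(1+\delta\sigma_u\sigma_v)/2$. Thus $\mathbb P_0$ is $G(n,1/2)$.

**Theorem 2.** Let $n$ be arbitrary and $0<|\delta|\le1$. If an adaptive algorithm makes at most $m\le\delta^{-4}/3200$ queries, then the total variation distance between its transcripts under $\mathbb P_\delta$ and $\mathbb P_0$ is at most
$$10\delta^2\sqrt{2m}\le \tfrac14 .$$

To state the general result, let $\Delta_k$ be the simplex of probability vectors on $[k]$. A *mixed $k$-colouring* is a map $\psi:[n]\to\Delta_k$. It is *pure* if all its values are vertices of $\Delta_k$, so pure colourings are vertex partitions. If $A$ is the adjacency matrix of $G$, the *quotient* of $\psi$ is the pair $(\alpha,\beta)$ given by
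$$\alpha_a=\frac1n\sum_v\psi_a(v),\qquad \beta_{ab}=\frac1{n^2}\sum_{u,v}A_{uv}\psi_a(u)\psi_b(v).$$
Let $\mathcal P_k(G)$ and $\mathcal M_k(G)$ be the sets of quotients of pure and of mixed colourings.

**Theorem 3.** Fix a symmetric $k\times k$ matrix $J$ and a Lipschitz function $g:\Delta_k\to\mathbb R$. Let $f$ be a graph parameter such that, uniformly over $n$-vertex graphs,
$$f(G)=\max_{(\alpha,\beta)\in\mathcal P_k(G)}\big[\langle J,\beta\rangle+g(\alpha)\big]+O(n^{-1/2}).\tag{1}$$
Suppose that for some $p\in(0,1)$ the function $F_p(x)=p\,x^{\mathsf T}Jx+g(x)$ has a maximiser $x\in\Delta_k$ with
$$x_a>0,\qquad x_b>0,\qquad J_{aa}+J_{bb}\ne2J_{ab}\tag{2}$$
for some colours $a,b$. Then $q_f(n,\varepsilon)=\Theta(\min\{n^2,\varepsilon^{-4}\})$ for all $n\ge n_0$ and $0<\varepsilon\le\varepsilon_0$. All constants depend only on $f$ and the fixed data above.

Section 6 applies Theorem 3 to the problems named in the abstract. It also gives an adaptive lower bound for eigenvalue estimation that is tight up to logarithmic factors.

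### Method

We take from Janson, Lo, McDiarmid, Skeja and Skerman [JLMSS] the idea of treating a partition problem as an optimisation over mixed colourings; see also the fractional partitions of [BCLSV]. A mixed colouring can be split along any refinement of the vertex space without changing its value, and it can be rounded to a pure colouring.

Condition (2) says that a constant graphon has an optimal colouring that is nontrivially mixed. Splitting that colouring along the hidden partition $\sigma$ costs nothing under $\mathbb P_0$, and gains an amount linear in $|\delta|$ under $\mathbb P_\delta$ for the right sign of $\delta$. In the upper bound, mixed colourings supply convexity and invariance under duplication of vertices.

Adaptivity needs a new argument. We divide the sixth power of each Fourier coefficient of the likelihood by a variance proxy that is updated along with the queries. The sum of these ratios is almost a supermartingale, whatever the algorithm does.

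## 2. A sixth-moment inequality for adaptive parities

Write $\sigma_S=\prod_{v\in S}\sigma_v$. A *strategy* chooses sets $e_1,\dots,e_m\subseteq[n]$, where $e_t$ is a function of the earlier answers $y_1,\dots,y_{t-1}\in\{\pm1\}$. For $y\in\{\pm1\}^m$ and uniform $\sigma$, put
$$L(y)=\mathbb E_\sigma\prod_{t=1}^m(1+\delta y_t\sigma_{e_t}),\qquad V(y)=\mathbb E_\sigma\prod_{t=1}^m(1+\theta\sigma_{e_t}).$$
Thus $L$ is the likelihood ratio of answers with conditional means $\delta\sigma_{e_t}$ against uniform answers. The quantity $V$ depends on $y$ only through the sets queried. Expanding the product shows that $V\ge1$ when $\theta\ge0$.

For a non-adaptive strategy and $\theta=\delta^2$, one has $\mathbb E L^2=V$. The following inequality replaces that identity.

**Proposition 4.** Suppose $0<\theta=20\delta^2\le1/2$. For every strategy and uniform $y\in\{\pm1\}^m$,
$$\mathbb E_y\,\frac{L(y)^6}{V(y)}\le(1+3\theta^2)^m .$$

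The proof rests on an inequality in four variables.

**Lemma 5.** Let $0<\theta\le1/2$, $a,a'\ge0$ and $x,x'>0$. Then
$$\frac{(a+\theta a'/4)^3}{x+\theta x'}+\frac{(a'+\theta a/4)^3}{x'+\theta x}\le(1+3\theta^2)\left(\frac{a^3}{x}+\frac{a'^3}{x'}\right).$$

*Proof.* Put
$$p=\frac{\theta x'}{x+\theta x'},\qquad p'=\frac{\theta x}{x'+\theta x},\qquad r=p+\theta^2,\qquad r'=p'+\theta^2.$$
Then $0<r,r'\le5/4$. Since $pp'=\theta^2(1-p)(1-p')$,
$$rr'=\theta^2(1+pp')+\theta^4\ge\theta^2.\tag{3}$$

By convexity, $(a+b)^3\le a^3/(1-\tau)^2+b^3/\tau^2$ for $b\ge0$ and $0<\tau<1$. Take $b=\theta a'/4$ and $\tau=r/4$, and use
$$\frac1{x+\theta x'}=\frac{1-p}{x}=\frac{p}{\theta x'}.$$
This gives
$$\frac{(a+\theta a'/4)^3}{x+\theta x'}\le\frac{1-p}{(1-r/4)^2}\cdot\frac{a^3}{x}+\frac{\theta^2p}{4r^2}\cdot\frac{a'^3}{x'}.$$

Since $1-r\le(1-r/2)^2$ and $1-r/2\ge3/8$, the first coefficient satisfies
$$\frac{1-p}{(1-r/4)^2}\le\frac{1-r+\theta^2}{1-r/2}\le1-\frac r2+3\theta^2.$$
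By $p\le r$ and (3), the second coefficient is at most $\theta^2/(4r)\le r'/4$. Therefore
$$\frac{(a+\theta a'/4)^3}{x+\theta x'}\le\Big(1-\frac r2+3\theta^2\Big)\frac{a^3}{x}+\frac{r'}4\cdot\frac{a'^3}{x'}.$$

Add the same inequality with primed and unprimed variables exchanged. The coefficients of $a^3/x$ and $a'^3/x'$ become $1-r/4+3\theta^2$ and $1-r'/4+3\theta^2$. ∎

*Proof of Proposition 4.* Fix $\eta>0$. For $S\subseteq[n]$ and $0\le t\le m$, define
$$Z_t(S)=\mathbb E_\sigma\Big[\sigma_S\prod_{i\le t}(1+\delta y_i\sigma_{e_i})\Big],\qquad V_t(S)=\mathbb E_\sigma\Big[\sigma_S\prod_{i\le t}(1+\theta\sigma_{e_i})\Big]+\eta(1+\theta)^t.$$
Then $Z_0(S)=\mathbf 1_{S=\varnothing}$ and $V_0(S)=\mathbf 1_{S=\varnothing}+\eta$. Writing $S'=S\triangle e_t$, we have
$$Z_t(S)=Z_{t-1}(S)+\delta y_tZ_{t-1}(S'),\qquad V_t(S)=V_{t-1}(S)+\theta V_{t-1}(S').\tag{4}$$
In particular every $V_t(S)$ is positive. Define the potential
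$$\Phi_t=\sum_{S\subseteq[n]}\frac{Z_t(S)^6}{V_t(S)},\qquad\text{so that}\quad\Phi_0=\frac1{1+\eta}\le1.$$

Condition on $y_1,\dots,y_{t-1}$. This determines $e_t$, $Z_{t-1}$, $V_{t-1}$ and also $V_t$, while $y_t$ is still a uniform sign. For real $z,z'$, Bonami's two-point inequality reads
$$\mathbb E(z+\delta y_tz')^6=z^6+15\delta^2z^4z'^2+15\delta^4z^2z'^4+\delta^6z'^6\le(z^2+5\delta^2z'^2)^3.$$
As $5\delta^2=\theta/4$, the recursion (4) gives
$$\mathbb E[\Phi_t\mid y_1,\dots,y_{t-1}]\le\sum_S\frac{\big(Z_{t-1}(S)^2+\theta Z_{t-1}(S')^2/4\big)^3}{V_{t-1}(S)+\theta V_{t-1}(S')}.$$

Apply Lemma 5 with $a=Z_{t-1}(S)^2$, $a'=Z_{t-1}(S')^2$, $x=V_{t-1}(S)$ and $x'=V_{t-1}(S')$. Sum over $S$ and divide by two. Since $S\mapsto S'$ is an involution,
$$\mathbb E[\Phi_t\mid y_1,\dots,y_{t-1}]\le(1+3\theta^2)\Phi_{t-1}.$$

Hence $\mathbb E\Phi_m\le(1+3\theta^2)^m$. All terms of $\Phi_m$ are nonnegative, and the term $S=\varnothing$ equals $L^6/(V+\eta(1+\theta)^m)$. Let $\eta\to0$. ∎

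## 3. The lower bound for Max-Cut

*Proof of Theorem 2.* By conditioning on the algorithm's random bits, we may assume it is deterministic. We may also assume that $1\le m\le\binom n2$ and that it queries exactly $m$ distinct pairs $e_1,\dots,e_m$.

Let $y_t=1$ if $e_t$ is an edge and $y_t=-1$ otherwise. Under $\mathbb P_0$ the answer string is uniform. Under $\mathbb P_\delta$ it equals $y$ with probability $2^{-m}L(y)$. Put $\theta=20\delta^2$ and $\rho=\theta\sqrt{2m}$. The hypothesis gives $\rho\le1/2$, so also $\theta\le1/2$.

We bound $V(y)$ for *every* $y$ by a cycle count, as in the non-adaptive argument of [BW]. Let $H$ be the graph of pairs queried on the answer string $y$, and let $B$ be its adjacency matrix. Then
$$V(y)=\sum_{F}\theta^{|F|},$$
where $F$ runs over the subsets of $E(H)$ in which every degree is even. Each such $F$ is an edge-disjoint union of cycles. Therefore $V(y)\le\prod_C(1+\theta^{|C|})$, where $C$ runs over the cycles of $H$.

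The number of cycles of length $\ell\ge3$ is at most
$$\frac{\operatorname{tr}B^\ell}{2\ell}\le\frac{(\operatorname{tr}B^2)^{\ell/2}}{2\ell}=\frac{(2m)^{\ell/2}}{2\ell}.$$
Consequently
$$\log V(y)\le\sum_{\ell\ge3}\frac{\rho^\ell}{2\ell}\le\frac{\rho^3}3\le\frac{\rho^2}6.$$

Proposition 4 now gives
$$\mathbb E L^6\le\exp(\rho^2/6+3\theta^2m)=\exp(5\rho^2/3).$$
Hence $\mathbb E L^2\le(\mathbb E L^6)^{1/3}\le\exp(5\rho^2/9)\le1+\rho^2$. Since $\mathbb E L=1$, the total variation distance is
$$\tfrac12\mathbb E|L-1|\le\tfrac12\sqrt{\mathbb E L^2-1}\le\rho/2=10\delta^2\sqrt{2m}.\qquad∎$$

*Proof of Theorem 1.* Increasing $\varepsilon$ only makes the problem easier, so we may assume $n^{-1/2}\le\varepsilon\le1/32$. Put $\delta=-32\varepsilon$.

A fixed cut separates at most $n^2/4$ pairs. Given $\sigma$, Hoeffding's inequality shows that its size exceeds its mean by $n^{3/2}/2$ with probability at most $e^{-2n}$. The same bound holds for the lower tail.

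Under $\mathbb P_0$, a union bound over the $2^n$ cuts gives, with probability at least $0.99$,
$$\operatorname{mc}(G)\le\tfrac18+\tfrac\varepsilon2.$$

Under $\mathbb P_\delta$, Markov's inequality gives $(\sum_v\sigma_v)^2\le100n$ with probability at least $0.99$. In that case the cut defined by $\sigma$ separates at least $n^2/4-25n$ pairs, and each is an edge with probability $(1+32\varepsilon)/2$. Since $25/n\le25\varepsilon^2<\varepsilon$, with probability at least $0.98$,
$$\operatorname{mc}(G)\ge\tfrac18+4\varepsilon-\tfrac{25}n-\tfrac\varepsilon2>\tfrac18+\tfrac{5\varepsilon}2.$$

A valid estimator therefore outputs a number greater than $1/8+3\varepsilon/2$ with probability at least $0.65$ under $\mathbb P_\delta$, and at most $0.35$ under $\mathbb P_0$. These differ by more than $1/4$. By Theorem 2, it makes more than
$$(32\varepsilon)^{-4}/3200>2^{-32}\varepsilon^{-4}$$
queries in the worst case.

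The matching upper bound is in [He, BK, BW], and also follows from Section 4. ∎

## 4. Rounding and sampling mixed colourings

We give $\mathbb R^k\times\mathbb R^{k\times k}$ the Euclidean norm and write $d_H$ for Hausdorff distance. The first lemma is a quantitative form of the independent rounding used in [JLMSS, Section 3].

**Lemma 6.** Every $n$-vertex graph satisfies $d_H(\mathcal P_k(G),\mathcal M_k(G))\le\sqrt{5/n}$.

*Proof.* Clearly $\mathcal P_k(G)\subseteq\mathcal M_k(G)$. Given a mixed colouring $\psi$, colour each vertex $v$ independently with distribution $\psi(v)$, and let $Q$ be the resulting quotient. As $G$ has no loops, $\mathbb E Q$ is the quotient of $\psi$.

Recolouring one vertex changes $\alpha$ by at most $\sqrt2/n$ and $\beta$ by at most $2\sqrt2/n$ in norm. The Efron–Stein inequality, summed over coordinates, gives
$$\mathbb E\|Q-\mathbb E Q\|^2\le\frac n2\cdot\frac{10}{n^2}=\frac5n.\qquad∎$$

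To handle constraints on part sizes, we need a sampling theorem for the whole quotient set. Its proof uses the tools applied to optimal values in [He, BK, BW]: support functions, contraction and, as in [BW], repeated halving.

Let $X_1,X_2,\dots$ be independent uniform vertices of $G$. Let $G_s$ be the graph on $[s]$ in which $ij$ is an edge exactly when $X_iX_j\in E(G)$.

**Proposition 7.** For all $G$, $k$ and $s$,
$$\mathbb E\,d_H(\mathcal M_k(G_s),\mathcal M_k(G))\le33\sqrt{k/s}.$$

*Proof.* **Step 1: vertex weights.** A *splitting* of a probability vector $\mu$ on $[n]$ is a tuple $x=(x_1,\dots,x_k)$ of nonnegative vectors with sum $\mu$. Its quotient is given by $\alpha_a=\mathbf 1^{\mathsf T}x_a$ and $\beta_{ab}=x_a^{\mathsf T}Ax_b$. Let $\mathcal M(\mu)$ be the set of these quotients.

For uniform $\mu$, this set is $\mathcal M_k(G)$. Let $\mu_s$ be the empirical distribution of $X_1,\dots,X_s$. Averaging a mixed colouring of $G_s$ over the copies of each vertex preserves its quotient, so $\mathcal M_k(G_s)=\mathcal M(\mu_s)$.

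**Step 2: comparing two weights.** Put $\mu=\mu_{2s}$ and $\nu=\mu_s$, so that $\nu\le2\mu$. Define
$$h_v=\big(1,(\sqrt{\mu(u)}A_{uv})_{u\in[n]}\big)\in\mathbb R^{n+1},\qquad\text{so that}\quad\|h_v\|^2\le2.$$
For $w=(w_1,\dots,w_k)\in(\mathbb R^{n+1})^k$, let $\varphi_v(w)=\max_a\langle w_a,h_v\rangle$.

As $x$ ranges over the splittings of $\mu$, the points $(\sum_vx_a(v)h_v)_{a\in[k]}$ form a compact convex set with support function $\sum_v\mu(v)\varphi_v$. The same holds for $\nu$, with the same vectors $h_v$. The Hausdorff distance between compact convex sets equals the largest difference of their support functions on the unit ball. Here it is
$$D=\sup_{\|w\|\le1}\Big|\sum_v(\nu(v)-\mu(v))\varphi_v(w)\Big|.$$

Thus every splitting $x$ of $\mu$ can be matched with a splitting $z$ of $\nu$, and conversely, so that their quotients $(\alpha,\beta)$ and $(\alpha',\beta')$ satisfy
$$\|\alpha-\alpha'\|^2+R^2\le D^2,\qquad\text{where}\quad R^2=\sum_{a,u}\mu(u)\big(A(x_a-z_a)\big)_u^2.$$

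Now
$$\beta_{ab}-\beta'_{ab}=x_a^{\mathsf T}A(x_b-z_b)+z_b^{\mathsf T}A(x_a-z_a).$$
Summing over $u$ in the support of $\mu$, we have
$$\sum_{a,u}\frac{x_a(u)^2}{\mu(u)}\le1,\qquad\sum_{a,u}\frac{z_a(u)^2}{\mu(u)}\le\sum_u\frac{\nu(u)^2}{\mu(u)}\le2.$$
By Cauchy–Schwarz, $\|\beta-\beta'\|\le(1+\sqrt2)R$. Hence
$$d_H(\mathcal M(\mu_s),\mathcal M(\mu_{2s}))\le(1+\sqrt2)D.\tag{5}$$

**Step 3: bounding $\mathbb E D$.** Let $\xi_i$ and $\xi_{ia}$ be independent uniform signs. Maurer's vector-contraction inequality [Ma] states that, for maps $f_i$ into $\mathbb R^k$ and a $1$-Lipschitz function $\phi:\mathbb R^k\to\mathbb R$,
$$\mathbb E\sup_w\sum_i\xi_i\,\phi(f_i(w))\le\sqrt2\,\mathbb E\sup_w\sum_{i,a}\xi_{ia}f_i(w)_a.$$

We have
$$D=\frac1{2s}\sup_{\|w\|\le1}\Big|\sum_{i\le s}\big(\varphi_{X_i}(w)-\varphi_{X_{s+i}}(w)\big)\Big|.$$
Exchanging $X_i$ and $X_{s+i}$ preserves the law of the sample. It also leaves $\mu_{2s}$, and hence every $h_v$, unchanged. So we may multiply the $i$th summand by $\xi_i$ without changing $\mathbb E D$. It follows that
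$$\begin{aligned}
\mathbb E D&\le\frac1s\,\mathbb E\sup_{\|w\|\le1}\Big|\sum_{i\le s}\xi_i\varphi_{X_i}(w)\Big|
\le\frac2s\,\mathbb E\sup_{\|w\|\le1}\sum_{i\le s}\xi_i\varphi_{X_i}(w)\\
&\le\frac{2\sqrt2}s\,\mathbb E\Big(\sum_a\Big\|\sum_{i\le s}\xi_{ia}h_{X_i}\Big\|^2\Big)^{1/2}\le4\sqrt{k/s}.
\end{aligned}$$
The second inequality uses $\varphi_v(0)=0$ and the symmetry of the signs. The third is Maurer's inequality with $\phi=\max$, applied conditionally on the sample. The last follows from Jensen's inequality and $\|h_v\|^2\le2$.

**Step 4: summing over scales.** Almost surely $\mu_N$ tends to the uniform distribution. Hence $\mathbb E\,d_H(\mathcal M(\mu_N),\mathcal M_k(G))\to0$ by bounded convergence. Summing the expectation of (5) over $s,2s,4s,\dots$ gives the bound
$$4(1+\sqrt2)(2+\sqrt2)\sqrt{k/s}\le33\sqrt{k/s}.\qquad∎$$

## 5. Proof of Theorem 3

Constants in this section are independent of $n$, $\varepsilon$ and $\delta$. Write $\Lambda(\alpha,\beta)=\langle J,\beta\rangle+g(\alpha)$, which is a Lipschitz function.

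**Upper bound.** Let $C$ be a large constant. If $n\le C\varepsilon^{-2}$, read the whole graph. Otherwise take $s=\lceil C\varepsilon^{-2}\rceil$, read $G_s$, and output the maximum of $\Lambda$ on $\mathcal M_k(G_s)$. By (1), Lemma 6 and Proposition 7, the expected error is $O(s^{-1/2}+n^{-1/2})\le\varepsilon/3$. Markov's inequality gives success probability at least $2/3$.

**Lower bound.** Let $p,x,a,b$ be as in (2), and put
$$M=F_p(x),\qquad\lambda=J_{aa}+J_{bb}-2J_{ab},\qquad\kappa=\min\{x_a,x_b\},\qquad r=\min\{p,1-p\}.$$

Given $G\sim\mathbb P_\delta$, form a graph $G'$ by treating each pair independently. With probability $2r$, copy the pair from $G$. Otherwise make it an edge if $p>1/2$ and a non-edge if $p\le1/2$. Given $\sigma$, the edges of $G'$ are independent, with probabilities $p+r\delta\sigma_u\sigma_v$. A query to $G'$ can be answered with at most one query to $G$.

Let $A'$ be the adjacency matrix of $G'$. By Hoeffding's inequality and a union bound, with probability at least $1-2\cdot4^ne^{-4n}$,
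$$\big|\mathbf 1_S^{\mathsf T}\big(A'-\mathbb E[A'\mid\sigma]\big)\mathbf 1_T\big|\le2n^{3/2}\qquad\text{for all }S,T\subseteq[n].$$
By bilinearity, this extends from indicator vectors to all vectors in $[0,1]^n$. On this event, every mixed colouring $\psi$ of $G'$ satisfies
$$\Lambda(\alpha,\beta)=F_p(\alpha)+r\delta\,\omega^{\mathsf T}J\omega+O(n^{-1/2}),\qquad\text{where}\quad\omega=\frac1n\sum_v\sigma_v\psi(v).\tag{6}$$

For $\delta=0$ and large $n$, equations (1) and (6) give, with probability at least $0.99$,
$$f(G')\le M+O(n^{-1/2}).$$

Now let $\delta$ have the sign of $\lambda$. Let $d\in\mathbb R^k$ have $d_a=1$, $d_b=-1$ and all other coordinates zero. Split the constant mixed colouring $x$ along $\sigma$ by setting
$$\psi(v)=x+\kappa\sigma_vd\in\Delta_k.$$
With probability at least $0.99$ we have $|\sum_v\sigma_v|\le10\sqrt n$. Then $\alpha=x+O(n^{-1/2})$ and $\omega=\kappa d+O(n^{-1/2})$. Since $d^{\mathsf T}Jd=\lambda$, equations (1) and (6) and Lemma 6 give, with probability at least $0.98$,
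$$f(G')\ge M+r\kappa^2|\lambda\delta|-O(n^{-1/2}).$$

Take $|\delta|=C'\max\{\varepsilon,n^{-1/2}\}$, with $C'$ large enough that the two bounds on $f(G')$ are more than $2\varepsilon$ apart. Choose $n_0$ and $\varepsilon_0$ so that $|\delta|\le1$.

As in the proof of Theorem 1, an estimator for $f$ then distinguishes $\mathbb P_\delta$ from $\mathbb P_0$ with advantage greater than $1/4$. By Theorem 2 it needs $\Omega(\delta^{-4})=\Omega(\min\{n^2,\varepsilon^{-4}\})$ queries. ∎

Some hypothesis such as (2) is needed. The edge density has the form (1) and can be estimated with $O(\varepsilon^{-2})$ queries.

## 6. Applications

**Corollary 8.** For large $n$ and small $\varepsilon$, estimating each of the following to within $\varepsilon n^2$ has adaptive query complexity $\Theta(\min\{n^2,\varepsilon^{-4}\})$.

1. The largest number of edges of $G$ sent to edges of $H$ by a map $V(G)\to V(H)$, where $H$ is a fixed simple graph with at least one edge. This includes Max-$k$-Cut.
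2. The least number of edges whose removal makes $G$ $k$-colourable, for fixed $k\ge2$.
3. The least number of crossing edges in a partition into $k$ parts whose sizes differ by at most one, for fixed $k\ge2$. This includes minimum bisection.
4. The largest number of edges spanned by $\lfloor\tau n\rfloor$ vertices, for fixed $\tau\in(0,1)$.

*Proof.* We apply Theorem 3 with $p=1/2$. We divide each parameter by $n^2$, and change its sign in cases 2 and 3. Let $u$ be the uniform vector in $\Delta_k$.

1. Take $J$ to be half the adjacency matrix of $H$, and $g=0$. The maximum of $F_p$ is positive, so the support of any maximiser contains an edge $ab$ of $H$. This pair satisfies (2).

2. Take $J=-I/2$ and $g=0$. The maximiser is $u$, and any two colours satisfy (2).

3. Take $J=(I-\mathbf 1\mathbf 1^{\mathsf T})/2$ and $g(\alpha)=-\|\alpha-u\|_1$. Any partition can be balanced by moving at most $n\|\alpha-u\|_1/2+k$ vertices, and each move changes the number of crossing edges by at most $n$. Balanced partitions have $\|\alpha-u\|_1\le k/n$. So (1) holds with error $O(1/n)$. Moreover,
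$$F_p(x)-F_p(u)=\tfrac p2\|x-u\|_2^2-\|x-u\|_1\le0,$$
so $u$ is a maximiser, and any two colours satisfy (2).

4. Take $k=2$, $J=\operatorname{diag}(1/2,0)$ and $g(\alpha)=-|\alpha_1-\tau|$. Adding or removing a vertex changes the number of spanned edges by at most $n$, so (1) holds with error $O(1/n)$. The function $F_p(x)=px_1^2/2-|x_1-\tau|$ is maximised at $(\tau,1-\tau)$, which satisfies (2). ∎

Swartworth and Woodruff [SW] showed that the eigenvalues of a symmetric matrix with entries in $[-1,1]$ can be estimated to within $\varepsilon n$ from a random principal submatrix of order $\tilde O(\varepsilon^{-2})$. This reads $\tilde O(\varepsilon^{-4})$ entries. Adaptivity can save at most logarithmic factors.

**Corollary 9.** For large $n$ and small $\varepsilon$, estimating the largest eigenvalue of a symmetric $n\times n$ matrix with entries in $[-1,1]$ to within $\varepsilon n$ requires $\Omega(\min\{n^2,\varepsilon^{-4}\})$ adaptive entry queries.

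*Proof.* Let $Y$ have zero diagonal, entries $+1$ on the edges of $G$, and entries $-1$ on the non-edges. Under $\mathbb P_0$, the standard norm bound for symmetric random sign matrices [Ve, Section 4.4] gives $\|Y\|=O(\sqrt n)$ with probability at least $0.99$.

Under $\mathbb P_\delta$ with $\delta>0$, the Rayleigh quotient $\sigma^{\mathsf T}Y\sigma/n$ has mean $\delta(n-1)$ and variance at most $2$. So $\lambda_{\max}(Y)\ge\delta n-O(1)$ with probability at least $0.99$. Apply Theorem 2 with $\delta=C\max\{\varepsilon,n^{-1/2}\}$ for a large constant $C$. ∎

## References

- **[AFKK]** N. Alon, W. Fernandez de la Vega, R. Kannan, M. Karpinski. Random sampling and approximation of MAX-CSPs. *J. Comput. System Sci.* 67 (2003).
- **[BCLSV]** C. Borgs, J. Chayes, L. Lovász, V. T. Sós, K. Vesztergombi. Convergent sequences of dense graphs II. *Ann. of Math.* 176 (2012).
- **[BK]** I. Bender, R. Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205.
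- **[BW]** X. Bei, W. Wu. The optimizer's windfall: bounding hindsight gain under random restrictions. arXiv:2611.03468.
- **[GGR]** O. Goldreich, S. Goldwasser, D. Ron. Property testing and its connection to learning and approximation. *J. ACM* 45 (1998).
- **[GR]** O. Goldreich, D. Ron. Algorithmic aspects of property testing in the dense graphs model. *SIAM J. Comput.* 40 (2011).
- **[GW]** O. Goldreich, A. Wigderson. Non-adaptive vs adaptive queries in the dense graph testing model. *FOCS* 2021.
- **[He]** S. He. Testing MAX-CUT in the adjacency matrix model: tight non-adaptive bounds and a cubic adaptive lower bound. arXiv:2611.00682.
- **[JLMSS]** S. Janson, T. Y. Y. Lo, C. McDiarmid, A. Skeja, F. Skerman. Graphon colourings and limits of graph partitions. arXiv:2610.38599.
- **[Ma]** A. Maurer. A vector-contraction inequality for Rademacher complexities. *ALT* 2016.
- **[MS]** C. Mathieu, W. Schudy. Yet another algorithm for dense Max Cut: go greedy. *SODA* 2008.
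- **[RV]** M. Rudelson, R. Vershynin. Sampling from large matrices: an approach through geometric functional analysis. *J. ACM* 54 (2007).
- **[SW]** W. Swartworth, D. P. Woodruff. Tight sampling bounds for eigenvalue approximation. arXiv:2411.03227.
- **[Ve]** R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
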